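\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\C{\mathbb{C}}
\def\SL{{\rm SL}}
\def\ep{\epsilon}
\def\sL{\mathcal L}
\def\sH{\mathcal H}
\def\sE{\mathcal E}
\def\sM{\mathcal M}
\def\sV{\mathcal V}
\def\bn{\mathbf n}
\def\ba{\mathbf a}
\def\bw{\mathbf w}
\def\bz{\mathbf z}
\def\bv{\overline{\mathbf n}}
\def\tG{\widetilde G}
\def\tGa{\widetilde\Gamma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Linnik--Selberg conjecture on average]{The Linnik--Selberg conjecture on average\\ and the mock theta function $f(q)$}
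\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F72, 11L05, 11P82}

\begin{abstract}
The coefficients of Ramanujan's third order mock theta function $f(q)$ are given by a conditionally convergent series of Kloosterman sums. Ahlgren and Dunn proved a power saving for the error made in keeping about $\sqrt n$ terms of the series for the $n$th coefficient, and they observed that the Linnik--Selberg conjecture predicts the bound $n^{-1/4+\ep}$. We prove this prediction in mean square, hence for almost all $n$, and we show that the exponent $-1/4$ is best possible. For Rademacher's series for the partition function we obtain the exact exponent $-3/4$.

These results follow from an average form of the Linnik--Selberg conjecture which is valid for every multiplier of real weight on a subgroup of finite index in the modular group. The cutoff is sharp, and it may depend on $n$. When a Weil bound is available, the cutoff may be as large as the square of the length of the average. The conjecture for individual $n$ remains open.
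\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's third order mock theta function is
\[
f(q):=1+\sum_{n=1}^\infty \alpha(n)q^n=1+\sum_{n=1}^\infty \frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2}.
\]
Write $e(x):=\exp(2\pi i x)$, let $s(d,c)$ be the Dedekind sum, and put
\[
A_c(n):=\sum_{\substack{d \bmod c\\ (d,c)=1}}e^{\pi i s(d,c)}e\left(-\frac{dn}c\right).
\]
For $M>0$, define $R(n,M)$ by
\begin{equation}\label{eq:andrews}
\alpha(n)=\frac\pi{(24n-1)^\frac14}\sum_{c\leq M}\frac{(-1)^{\lfloor \frac{c+1}{2} \rfloor} A_{2c} \left(n-\frac{c(1+(-1)^c)}{4} \right)}{c}\,
I_{\frac12}\left(\frac{\pi \sqrt{24n-1}}{12c}\right)+R(n,M).
\end{equation}
Andrews \cite{andrews} proved that $R(n,\sqrt n)\ll n^\ep$. He conjectured that $R(n,M)\to0$ as $M\to\infty$, and this was established by Bringmann and Ono \cite{BO}. Ahlgren and Dunn \cite{AD} showed that the convergence is never absolute, and that
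\begin{equation}\label{eq:AD}
R(n,\gamma\sqrt n)\ll_{\gamma} n^{-\frac1{147}+\ep}
\end{equation}
when $24n-1$ is squarefree. Sun \cite{sun1} removed this condition.

It is natural to ask for the true size of the error. Ahlgren and Dunn remarked that their argument would give the exponent $-\frac1{16}$ in \eqref{eq:AD} under the Ramanujan--Lindel\"of conjecture, and that the Linnik--Selberg conjecture would give $-\frac14$. Our first theorem shows that $-\frac14$ is the correct exponent in mean square. Let
\[
R^*(n,M):=\sup_{M'\geq M}|R(n,M')|.
\]

\begin{theorem}\label{thm:fq}
Let $\gamma>0$. For $N\geq1$ and $M\geq\gamma\sqrt N$ we have
\begin{equation}\label{eq:fqupper}
\sum_{N<n\leq 2N}R^*(n,M)^2\ll_\gamma \left(NM^{-1}+N^\frac13M^{-\frac23}\right)M^\ep.
\end{equation}
If $N$ is sufficiently large in terms of $\gamma$, then
\begin{equation}\label{eq:fqboth}
N^\frac12\ll_\gamma\sum_{N<n\leq 2N}R^*(n,\gamma\sqrt N)^2\ll_\gamma N^{\frac12+\ep}.
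\end{equation}
\end{theorem}

\begin{corollary}\label{cor:fq}
Let $\gamma>0$ and $0<\eta<\frac12$. For all but $O_{\gamma,\eta}(N^{1-\eta})$ integers $n\in(N,2N]$ we have
\[
|R(n,M)|\leq n^\eta M^{-\frac12}\qquad\text{for every $M$ with $\gamma\sqrt n\leq M\leq n^2$.}
\]
\end{corollary}

These results are consequences of a general theorem on Kloosterman sums. Let $\Gamma$ be a subgroup of finite index in $\SL_2(\Z)$ which contains $\pm\smat1101$. It need not be a congruence subgroup. Let $\nu$ be a multiplier of any real weight on $\Gamma$, and let $S(m,n,c,\nu)$ be the Kloosterman sum \eqref{eq:kloos}. Selberg \cite{selberg} introduced the zeta function
\[
Z_{m,n}(s):=\sum_{c\geq1}\frac{S(m,n,c,\nu)}{c^{2s}},\qquad s=\sigma+it.
\]
It continues meromorphically to $\sigma>\frac12$. Its poles there are simple, and they lie in a finite set $\sE\subset(\frac12,2]$, defined in \eqref{eq:Edef}, which depends only on $\Gamma$ and $\nu$. Put
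\[
\sM_{m,n}(x):=\sum_{s_0\in\sE}\frac{2x^{2s_0-1}}{2s_0-1}\Res_{s=s_0}Z_{m,n}(s),
\qquad
E_{m,n}(X):=\sup_{1\leq x\leq X}\Bigg|\sum_{c\leq x}\frac{S(m,n,c,\nu)}c-\sM_{m,n}(x)\Bigg|.
\]
The conjecture of Linnik \cite{linnik} and Selberg \cite{selberg} predicts for fixed $m$ that
\begin{equation}\label{eq:LS}
E_{m,n}(X)\ll \big((1+|n|)X\big)^\ep.
\end{equation}
See Sarnak and Tsimerman \cite{ST} for the classical sums, and Sun \cite{sun2} for a formulation in half-integral weight. For the classical sums and fixed $n$, Kuznetsov \cite{kuz} obtained the bound $X^{\frac16+\ep}$, and this exponent still stands (see \cite{logs} for the logarithmic factor).

Fix $m$, and let $\beta\in[\frac12,1]$ be such that
\begin{equation}\label{eq:beta}
S(m,n,c,\nu)\ll c^{\beta+\ep}\qquad\text{uniformly in $n$.}
\end{equation}
The value $\beta=1$ is always admissible, and a Weil bound gives $\beta=\frac12$.

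\begin{theorem}\label{thm:LS}
Assume \eqref{eq:beta}. Then for $N,X\geq1$ we have
\[
\sum_{|n|\leq N}E_{m,n}(X)^2\ll\left(N+N^\frac13X^\frac{2\beta}3\right)X^\ep.
\]
\end{theorem}

Thus \eqref{eq:LS} holds in mean square over $|n|\leq N$ for $X\leq N$ and every multiplier, and for $X\leq N^2$ when $\beta=\frac12$. In the latter case the choice $N=1$ returns Kuznetsov's exponent. For the classical sums, the range $X\leq N^2$ could not be extended to $X\leq N^A$ with $A>3$ without improving that exponent. The proof also shows that very few $n$ can come close to it.

\begin{theorem}\label{thm:few}
Assume \eqref{eq:beta} with $\beta=\frac12$, and let $0<\eta<\frac16$. Among the integers $|n|\leq X^\frac13$ for which $\sM_{m,n}=0$, at most $O_\eta(X^{3\eta+\ep})$ satisfy $E_{m,n}(X)>X^{\frac16-\eta}$.
\end{theorem}

Both theorems rest on the following estimate, which is an average Lindel\"of bound for Selberg's zeta function when $N\geq|t|$.

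\begin{theorem}\label{thm:zeta}
Let $\delta>0$. Suppose that $\frac12+\delta\leq\sigma\leq2$ and that $s$ has distance at least $\delta$ from $\sE$. Then for $N\geq 1$ we have
\[
\sum_{|n|\leq N}|Z_{m,n}(s)|^2\ll_\delta N+|t|.
\]
\end{theorem}

For $N=1$ this is the bound $Z_{m,n}(s)\ll|t|^\frac12$ of Goldfeld and Sarnak \cite{GS}, and we follow them in using the resolvent. In weight zero on $\Gamma_0(q)$, averages of this kind are accessible through Kuznetsov's formula and the spectral large sieve inequalities of Deshouillers and Iwaniec \cite{DI} and Jutila \cite{jutila}, and we claim no novelty in that case. Our proof uses neither a trace formula nor any special function, and for this reason it applies to all multipliers at once. We work with Poincar\'e series on the covering group of $\SL_2(\R)$ which are supported on the large Bruhat cell, in the spirit of Good \cite{good} and of Cogdell and Piatetski-Shapiro \cite{CPS}. The main point is to concentrate the series in a range of directions of width $1/|t|$. One can then read off $N$ Fourier coefficients at height $|t|/N$ rather than $1/N$, which saves a factor of $|t|$. Bounding Fourier coefficients by an $L^2$ norm in this way is a standard device for a single Maass form \cite[Theorem~3.2]{iwaniec}.

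The same method applies to Rademacher's series \cite{rademacher} for the partition function. Define $Q(n,M)$ by
\[
p(n)=\frac{2 \pi}{(24n-1)^{\frac{3}{4}}}\sum_{c\leq M} \frac{A_c(n)}{c} I_{\frac{3}{2}}\left(\frac{\pi \sqrt{24n-1}}{6c}\right)+Q(n,M),
\]
and let $Q^*(n,M):=\sup_{M'\geq M}|Q(n,M')|$. Lehmer \cite{lehmer} proved that $Q(n,\gamma\sqrt n)\ll_\gamma n^{-\frac12}\log n$. The first power saving is due to Folsom and Masri \cite{FM}. After improvements in \cite{AA} and \cite{AD}, Andersen and Wu \cite{AW} reached $n^{-\frac12-\frac1{36}+\ep}$. In mean square the exponent is exactly $-\frac34$.

\begin{theorem}\label{thm:pn}
Let $\gamma>0$. For $N\geq1$ and $M\geq\gamma\sqrt N$ we have
\[
\sum_{N<n\leq 2N}Q^*(n,M)^2\ll_\gamma \left(NM^{-3}+N^\frac13M^{-\frac83}\right)M^\ep.
\]
If $N$ is sufficiently large in terms of $\gamma$, then
\[
N^{-\frac12}\ll_\gamma\sum_{N<n\leq 2N}Q^*(n,\gamma\sqrt N)^2\ll_\gamma N^{-\frac12+\ep}.
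\]
\end{theorem}

These results fall short of the conjecture \eqref{eq:LS} itself. They do not improve \eqref{eq:AD}, or Kuznetsov's exponent, for any prescribed value of $n$.

Section~\ref{sec:back} collects the background which we need. In Section~\ref{sec:poincare} we construct and estimate the Poincar\'e series, and in Section~\ref{sec:zeta} we prove Theorem~\ref{thm:zeta}. Theorems~\ref{thm:LS} and~\ref{thm:few} are deduced in Section~\ref{sec:LS}. In Section~\ref{sec:two} we show that no main term occurs for the multipliers attached to $f(q)$ and $p(n)$, and the last section contains the applications.

Throughout, $\ep$ is an arbitrarily small positive number. Implied constants may depend on $\ep$, $\Gamma$, $\nu$ and $m$, and further dependence is shown by subscripts.

\section{Background}\label{sec:back}

\subsection{Kloosterman sums}
We follow the notation of \cite[\S2]{AD}. For $g=\smat abcd\in\SL_2(\R)$ and $\tau\in\H$, let $j(g,\tau)^k:=e^{ik\arg(c\tau+d)}$, with the argument in $(-\pi,\pi]$. A multiplier of weight $k\in\R$ on $\Gamma$ is a function $\nu$ of modulus one such that $\nu(-I)=e^{-\pi ik}$ and such that $\nu(g)j(g,\tau)^k$ satisfies the cocycle relation. Define $\alpha_\nu\in[0,1)$ by $\nu\left(\smat1101\right)=e(-\alpha_\nu)$, and put $n_\nu:=n-\alpha_\nu$. For $c\geq1$ let
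\begin{equation}\label{eq:kloos}
S(m,n,c,\nu):=\sum_{\substack{0\leq a,d<c\\ g=\smat abcd\in\Gamma}}\overline\nu(g)\,e\left(\frac{m_\nu a+n_\nu d}c\right).
\end{equation}
The sum has at most $c$ terms, and they correspond to distinct reduced fractions $d/c$. Since $e(n_\nu d/c)=e(-\alpha_\nu d/c)e(nd/c)$, the dual form of the classical large sieve \cite[Theorem~7.11]{IK} gives
\begin{equation}\label{eq:sieve}
\sum_{|n|\leq N}\Bigg|\sum_{c\leq C}\xi_c\,S(m,n,c,\nu)\Bigg|^2\ll(N+C^2)\sum_{c\leq C}c\,|\xi_c|^2
\end{equation}
for $N\geq1$ and any complex numbers $\xi_c$.

Let $\Gamma_\infty$ be the stabilizer of $\infty$. For $\tau\in\H$ and $Y>0$ we have
\begin{equation}\label{eq:count}
\#\{g\in\Gamma_\infty\backslash\Gamma:\ \im g\tau\geq Y\}\leq1+\pi/Y.
\end{equation}
Indeed, each such coset gives a pair $\pm v$ of primitive vectors of length at most $Y^{-\frac12}$ in a lattice of covolume one. If there are $r\geq2$ pairs, then consecutive vectors span $2r$ triangles with disjoint interiors, each of area at least $\frac12$.

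\subsection{The covering group}
Let $\tG$ be the universal cover of $\SL_2(\R)$. Its elements are pairs $(g,\theta)$, where $\theta(\tau)$ is a continuous branch of $\arg(c\tau+d)$ on $\H$, and
\[
(g_1,\theta_1)(g_2,\theta_2)=(g_1g_2,\theta_1\circ g_2+\theta_2).
\]
We write $\widehat g$ for the lift of $g$ with the principal branch. Denote by $\bn(x)$, $\ba(y)$, $\bv(v)$, $\bw$ and $\bz$ the principal lifts of
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\begin{pmatrix}y^\frac12&0\\0&y^{-\frac12}\end{pmatrix},\quad
\begin{pmatrix}1&0\\v&1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad -I.
\]
If $g=\smat abcd$ and $c>0$, then
\begin{equation}\label{eq:bruhat}
\widehat g=\bn(a/c)\,\ba(c^{-2})\,\bw\,\bn(d/c).
\end{equation}
The elements with $c\neq0$ form the large cell. Each of them is uniquely of the form
\begin{equation}\label{eq:coords}
\bz^j\,\bn(x)\,\ba(y)\,\bw\,\bn(u),\qquad j\in\Z,\quad x,u\in\R,\quad y>0,
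\end{equation}
and it sends $i$ to a point with imaginary part $y/(1+u^2)$. Haar measure is $y^{-2}\,dx\,dy\,du$ in these coordinates. In the coordinates $\bn(x)\ba(y)\bv(v)$ it is $y^{-2}\,dx\,dy\,dv$.

Let $U$, $H$ and $V$ be the derivatives at $r=0$ of right translation by $\bn(r)$, $\ba(e^r)$ and $\bv(r)$. We have $\bw\bn(u)\ba(Y)=\ba(1/Y)\bw\bn(u/Y)$, and for small $v$ we have
\[
\bw\,\bn(u)\,\bv(v)=\bn\left(\frac{-v}{1+uv}\right)\ba\left(\frac1{(1+uv)^2}\right)\bw\,\bn\left(\frac u{1+uv}\right).
\]
In the coordinates \eqref{eq:coords} it follows that
\begin{equation}\label{eq:fields}
U=\partial_u,\qquad H=-y\partial_y-u\partial_u,\qquad V=-y\partial_x-2uy\partial_y-u^2\partial_u.
\end{equation}
The Casimir operator is therefore
\begin{equation}\label{eq:casimir}
\Omega:=H^2+H+VU=y^2\partial_y^2-y\,\partial_x\partial_u.
\end{equation}

\subsection{Spectral theory}
Let $\tGa$ be the preimage of $\Gamma$ in $\tG$. The preimage $\tGa_\infty$ of $\Gamma_\infty$ is generated by $\bz$ and $\bn(1)$. The quotient of cocycles
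\[
\chi(g,\theta):=\nu(g)j(g,\tau)^ke^{-ik\theta(\tau)}
\]
does not depend on $\tau$, so it is a unitary character of $\tGa$, and $\chi(\widehat g)=\nu(g)$. Let $\sH$ be the Hilbert space of functions on $\tG$ which transform on the left under $\tGa$ by $\chi$ and are square integrable on $\tGa\backslash\tG$. For $F\in\sH$ define
\[
F_n(g):=\int_0^1F(\bn(x)g)\,e(-n_\nu x)\,dx.
\]
The map $F\mapsto F_n$ is continuous from $\sH$ to $L^2_{\rm loc}(\tG)$.

For $\ell\equiv k\pmod2$, let $\sL_\ell$ be the space of square integrable functions on $\H$ of weight $\ell$ and multiplier $\nu$, and let $\Delta_\ell:=y^2(\partial_x^2+\partial_y^2)-i\ell y\partial_x$. We use the following standard facts (see \cite{roelcke}, \cite{bruggeman}, and the summary in \cite[\S2]{AD}).
\begin{enumerate}
\item[(a)] The maps which send $\phi\in\sL_\ell$ to the function $(g,\theta)\mapsto \phi(gi)e^{-i\ell\theta(i)}$ identify $\sH$ with the orthogonal sum of the spaces $\sL_\ell$, and $\Omega$ acts on $\sL_\ell$ as $\Delta_\ell$.
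\item[(b)] Each $\Delta_\ell$ is essentially self-adjoint. Hence $\Omega$ has a self-adjoint realization whose domain contains every smooth $F$ with $F,\Omega F\in\sH$. The spectrum of $-\Delta_\ell$ below $\frac14$ consists of finitely many eigenvalues.
\item[(c)] If $\lambda\neq\frac\ell2(1-\frac\ell2)$, then the Maass lowering and raising operators are bijections between the $\lambda$-eigenspaces in $\sL_\ell$ and $\sL_{\ell-2}$. They commute with translations in $x$. If $\lambda=\frac\ell2(1-\frac\ell2)$ and $\phi$ has eigenvalue $\lambda$, then $y^{-\ell/2}\phi$ is holomorphic when $\phi\in\sL_\ell$, and $y^{(\ell-2)/2}\overline\phi$ is holomorphic when $\phi\in\sL_{\ell-2}$.
\end{enumerate}

Let $\Lambda\subset\R$ be the spectrum of $-\Omega$. By (b) and (c), every bounded interval meets $\Lambda\cap(-\infty,\frac14)$ in a finite set. So the set
\begin{equation}\label{eq:Edef}
\sE:=\left\{s\in(\tfrac12,2]:\ s(1-s)\in\Lambda\right\}
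\end{equation}
is finite. The resolvent $(\Omega+s(1-s))^{-1}$ is meromorphic for $\sigma>\frac12$. Its poles are real and simple, and each residue is a multiple of the orthogonal projection onto an eigenspace. For $s$ as in Theorem~\ref{thm:zeta} we have
\begin{equation}\label{eq:resolvent}
\left\|(\Omega+s(1-s))^{-1}\right\|\ll_\delta(1+|t|)^{-1}.
\end{equation}
This follows from $|\im s(1-s)|=(2\sigma-1)|t|$ when $|t|\geq1$, and from compactness when $|t|\leq1$.

\section{Poincar\'e series on the large cell}\label{sec:poincare}

Let $h$ be a smooth function supported in $[-1,1]$, and let $\varphi$ be a smooth function on $(0,\infty)$ which vanishes for $y\geq2$. Define a function on $\tG$ by
\[
\Phi\big(\bz^j\bn(x)\ba(y)\bw\bn(u)\big):=\chi(\bz)^j\,e(m_\nu x)\,\varphi(y)\,h(u),
\]
with $\Phi=0$ off the large cell. Since $u=d/c$, this function vanishes near every element with $c=0$, so it is smooth. It transforms under $\tGa_\infty$ by $\chi$, and we may form
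\[
P[\varphi,h](g):=\sum_{\rho\in\tGa_\infty\backslash\tGa}\overline\chi(\rho)\,\Phi(\rho g).
\]
We write $\|h\|_2$ for the norm in $L^2(\R)$, and $\widehat h(\xi):=\int h(u)e(-\xi u)\,du$.

\begin{lemma}\label{lem:norm}
Suppose that $|\varphi(y)|\leq By^b$ with $b>1$. Then $P[\varphi,h]$ converges absolutely and locally uniformly, it lies in $\sH$, and
\[
\|P[\varphi,h]\|\ll_b B\,\|h\|_2.
\]
It is orthogonal to every $F\in\sH$ with $F_m=0$. For $Y>0$ we have
\begin{equation}\label{eq:fourier}
P[\varphi,h]_n(\ba(Y))=Y\,\widehat h(n_\nu Y)\sum_{c\geq1}S(m,n,c,\nu)\,\varphi\left(\frac1{c^2Y}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_\rho$ and $u_\rho$ be the coordinates of $\rho g$. Only cosets with $y_\rho\leq2$ and $|u_\rho|\leq1$ contribute, and for these $\im(\rho gi)\geq y_\rho/2$. By \eqref{eq:count} and a dyadic decomposition, the sum of $y_\rho^b$ over those with $y_\rho\leq Y$ is $O_b(Y^{b-1})$ for $Y\leq2$, uniformly in $g$. This proves the convergence. By the Cauchy--Schwarz inequality it also gives
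\[
|P[\varphi,h](g)|^2\leq\Bigg(\sum_\rho|\Phi(\rho g)|\Bigg)^2\ll_b B^2\sum_{y_\rho\leq2}y_\rho^b\,|h(u_\rho)|^2.
\]
Integrating over $\tGa\backslash\tG$ and unfolding, we obtain
\[
\|P[\varphi,h]\|^2\ll_bB^2\,\|h\|_2^2\int_0^2y^{b-2}\,dy\ll_bB^2\,\|h\|_2^2.
\]
The same majorant justifies the unfolding
\[
\langle P[\varphi,h],F\rangle=\int_0^\infty\int_\R\varphi(y)h(u)\,\overline{F_m(\ba(y)\bw\bn(u))}\,\frac{du\,dy}{y^2},
\]
from which the orthogonality follows.

At $g=\bn(x)\ba(Y)$ the identity coset contributes nothing. The other cosets correspond to the bottom rows $(c,d)$, $c>0$, of matrices $\rho\in\Gamma$, and \eqref{eq:bruhat} gives
\[
\widehat\rho\,\bn(x)\ba(Y)=\bn\left(\frac ac\right)\ba\left(\frac1{c^2Y}\right)\bw\,\bn\left(\frac{x+d/c}Y\right).
\]
Replacing $d$ by $d+c$ multiplies $\overline\nu(\rho)$ by $e(\alpha_\nu)=e(-n_\nu)$. So the left side of \eqref{eq:fourier} is
\[
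\sum_{c\geq1}\varphi\left(\frac1{c^2Y}\right)\sum_{0\leq a,d<c}\overline\nu(\rho)\,e\left(\frac{m_\nu a}c\right)\int_\R h\left(\frac{x+d/c}Y\right)e(-n_\nu x)\,dx.
\]
The integral equals $Y\widehat h(n_\nu Y)e(n_\nu d/c)$.
\end{proof}

Fix a smooth function $\omega:(0,\infty)\to[0,1]$ with $\omega(y)=1$ for $y\leq1$ and $\omega(y)=0$ for $y\geq2$. For $\sigma>1$ define
\[
P_s[h]:=P[y^s\omega(y),h].
\]
By \eqref{eq:fields}, applying $U$, $H$ and $V$ term by term produces finite combinations of series to which Lemma~\ref{lem:norm} applies. Hence $P_s[h]$ is smooth, and its derivatives lie in $\sH$.

\begin{proposition}\label{prop:continue}
Fix a smooth function $h_0$ supported in $[-1,1]$. Let $T\geq1$ and $h(u):=h_0(Tu)$. Then the $\sH$-valued functions
\[
A(s):=P_s[h],\qquad B(s):=VP_s[h]
\]
continue meromorphically to $\frac12<\sigma\leq2$, with at most simple poles at the points of $\sE$. If $s$ is as in Theorem~\ref{thm:zeta} and $T=1+|t|$, then
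\begin{equation}\label{eq:ABbound}
\|A(s)\|^2+\|B(s)\|^2\ll_\delta T^{-1}.
\end{equation}
The residues of $A$ and $B$ at $s_0\in\sE$ have the form $\Pi G$, where $\Pi$ is the orthogonal projection onto the eigenspace of $-\Omega$ with eigenvalue $s_0(1-s_0)$, and $G$ is orthogonal to every $F\in\sH$ with $F_m=0$.
\end{proposition}

\begin{proof}
Let $h_1$ be any smooth function supported in $[-1,1]$. For $\sigma>1$, equation \eqref{eq:casimir} gives
\[
(\Omega+s(1-s))P_s[h_1]=G_s[h_1]:=P\big[y^s(2sy\omega'+y^2\omega''),h_1\big]-2\pi im_\nu P_{s+1}[h_1'].
\]
The function $\omega'$ is supported in $[1,2]$. By Lemma~\ref{lem:norm}, $G_s[h_1]$ is holomorphic for $\sigma>0$, and for $\frac12\leq\sigma\leq2$ its norm is $O(|s|\|h_1\|_2+\|h_1'\|_2)$. So the formula
\begin{equation}\label{eq:continue}
P_s[h_1]=(\Omega+s(1-s))^{-1}G_s[h_1]
\end{equation}
continues $P_s[h_1]$. With \eqref{eq:resolvent} it gives
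\begin{equation}\label{eq:Pbound}
\|P_s[h_1]\|\ll_\delta\|h_1\|_2+\frac{\|h_1'\|_2}{1+|t|}.
\end{equation}
Next, \eqref{eq:fields} gives
\begin{equation}\label{eq:VP}
B(s)=-2sP_s[uh]-P_s[u^2h']-2\pi im_\nu P_{s+1}[h]-2P[y^{s+1}\omega',uh].
\end{equation}
The first two terms are continued by \eqref{eq:continue}, and the last two are holomorphic for $\sigma>0$.

Suppose that $T=1+|t|$, so that $|s|\leq2T$. Each of the functions $h$, $suh$ and $u^2h'$ is supported in $|u|\leq1/T$, is $O(1)$, and has derivative $O(T)$. So \eqref{eq:Pbound} and Lemma~\ref{lem:norm} show that $A(s)$ and all four terms of \eqref{eq:VP} have norm $O_\delta(T^{-\frac12})$. The last assertion follows from \eqref{eq:continue}, \eqref{eq:VP} and the orthogonality in Lemma~\ref{lem:norm}.
\end{proof}

\section{Proof of Theorem~\ref{thm:zeta}}\label{sec:zeta}

Formula \eqref{eq:fourier} concerns the values of a Poincar\'e series on a set of measure zero. We recover these values from the series and one of its derivatives. For $F,G\in\sH$ define
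\[
\tau_n(F,G)(Y):=\int_0^1\Big(F_n\big(\ba(Y)\bv(v)\big)-(1-v)\,G_n\big(\ba(Y)\bv(v)\big)\Big)\,dv.
\]
If $F$ is smooth and $F,VF\in\sH$, then integration by parts gives
\begin{equation}\label{eq:trace}
\tau_n(F,VF)(Y)=F_n(\ba(Y)).
\end{equation}

\begin{lemma}\label{lem:trace}
For $0<Y_0\leq1$ and $F,G\in\sH$ we have
\[
\frac1{Y_0}\int_{Y_0}^{2Y_0}\sum_{n\in\Z}|\tau_n(F,G)(Y)|^2\,dY\ll\|F\|^2+\|G\|^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of elements $\bn(x)\ba(Y)\bv(v)$ with $0\leq x<1$, $Y_0\leq Y\leq2Y_0$ and $0\leq v\leq1$. By the Cauchy--Schwarz inequality in $v$ and Parseval's identity in $x$, the left side is
\[
\ll Y_0\int_{\mathcal B}\left(|F|^2+|G|^2\right)dg.
\]
The elements of $\mathcal B$ send $i$ to points with imaginary part at least $Y_0/2$, and no two of them are equivalent under $\tGa_\infty$. By \eqref{eq:count}, each orbit of $\tGa$ meets $\mathcal B$ in $O(1/Y_0)$ points. The lemma follows.
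\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Take $h_0\geq0$ with support in $[-\frac1{100},\frac1{100}]$ and integral one. Let $T\geq1$, and put
\[
h(u):=h_0(Tu),\qquad Y_0:=\frac T{N+T}.
\]
For $|n|\leq N$ and $Y_0\leq Y\leq2Y_0$ we have $|n_\nu Y/T|\leq2$, so
\begin{equation}\label{eq:hhat}
|\widehat h(n_\nu Y)|\geq\frac1{2T}.
\end{equation}
Define the finite sum
\[
Z^Y_{m,n}(s):=\sum_{c\leq Y^{-1/2}}\frac{S(m,n,c,\nu)}{c^{2s}}\left(1-\omega\left(\frac1{c^2Y}\right)\right).
\]
For $\sigma>1$, equations \eqref{eq:fourier} and \eqref{eq:trace} give
\begin{equation}\label{eq:key}
\tau_n\big(A(s),B(s)\big)(Y)=Y^{1-s}\,\widehat h(n_\nu Y)\left(Z_{m,n}(s)-Z^Y_{m,n}(s)\right).
\end{equation}
By Lemma~\ref{lem:trace}, $\tau_n$ is a bounded linear map from $\sH\oplus\sH$ to $L^2[Y_0,2Y_0]$. So by Proposition~\ref{prop:continue} the left side of \eqref{eq:key} continues meromorphically to $\sigma>\frac12$. In view of \eqref{eq:hhat} the same is true of $Z_{m,n}(s)$, with at most simple poles in $\sE$, and \eqref{eq:key} remains valid.

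This holds for every $T\geq1$. Given $s$ as in the theorem, we now take $T=1+|t|$. From \eqref{eq:ABbound}, \eqref{eq:hhat}, \eqref{eq:key} and Lemma~\ref{lem:trace} we obtain
\[
\frac1{Y_0}\int_{Y_0}^{2Y_0}\sum_{|n|\leq N}\left|Z_{m,n}(s)-Z^Y_{m,n}(s)\right|^2dY\ll_\delta T\,Y_0^{2\sigma-2}\leq\frac T{Y_0}=N+T.
\]
On the other hand, for $Y\geq Y_0$ the large sieve \eqref{eq:sieve} gives
\[
\sum_{|n|\leq N}\left|Z^Y_{m,n}(s)\right|^2\ll\left(N+Y_0^{-1}\right)\sum_{c\geq1}c^{1-4\sigma}\ll_\delta N+T.
\]
The theorem follows from these two estimates.
\end{proof}

\section{Proof of Theorems~\ref{thm:LS} and~\ref{thm:few}}\label{sec:LS}

Given $\ep>0$, choose $0<\delta<\ep/2$ so small that the points of $\sE\cup\{\frac12\}$ are more than $3\delta$ apart and $\delta<\frac12$. Let $r_n$ be the sum of the absolute values of the residues of $Z_{m,n}$ in $\sigma>\frac12$. By \eqref{eq:beta}, every pole $s_0$ satisfies $2s_0-1\leq\beta$. Cauchy's formula on circles of radius $\delta$ and Theorem~\ref{thm:zeta} give
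\begin{equation}\label{eq:residues}
\sum_{|n|\leq N}r_n^2\ll N.
\end{equation}
For $T\geq1$ put
\[
J_n(T):=\int_\R\left|Z_{m,n}\left(\tfrac12+\delta+it\right)\right|\frac{dt}{(1+|t|)(1+|t|/T)^2}.
\]
By Minkowski's inequality and Theorem~\ref{thm:zeta} we have
\begin{equation}\label{eq:J}
\sum_{|n|\leq N}J_n(T)^2\ll N\log^2(2T)+T.
\end{equation}

\begin{lemma}\label{lem:perron}
For $X,T\geq1$ and all $n$ we have
\[
E_{m,n}(X)\ll X^\ep\left(1+\frac{X^\beta}T(1+r_n)+J_n(T)\right).
\]
\end{lemma}

\begin{proof}
Let $W:[0,\infty)\to[0,1]$ be smooth, with $W(u)=1$ for $u\leq1$, $W(u)=0$ for $u\geq1+1/T$, and $W^{(j)}\ll_jT^j$. For $1\leq x\leq X$, the bound \eqref{eq:beta} gives
\[
\sum_{c\leq x}\frac{S(m,n,c,\nu)}c=\sum_{c\geq1}\frac{S(m,n,c,\nu)}cW\left(\frac cx\right)+O\left(X^\ep\left(1+\frac{X^\beta}T\right)\right).
\]
The Mellin transform of $W$ is
\[
\widetilde W(z)=-\frac1z\int_1^{1+1/T}W'(u)u^z\,du.
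\]
So $\widetilde W(z)=1/z+O(1/T)$ for $0<z\leq1$. Two further integrations by parts show that $\widetilde W(z)\ll|z|^{-1}(1+|z|/T)^{-2}$ for $0<\re z\leq2$. The smoothed sum equals
\[
\frac1{\pi i}\int_{(\frac32)}Z_{m,n}(s)\,\widetilde W(2s-1)\,x^{2s-1}\,ds.
\]
By Theorem~\ref{thm:zeta} we may move the contour to $\sigma=\frac12+\delta$. The poles contribute $\sM_{m,n}(x)+O(r_nX^\beta/T)$, and the new integral is $O(X^{2\delta}J_n(T))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
For $1\leq T\leq X$, Lemma~\ref{lem:perron} together with \eqref{eq:residues} and \eqref{eq:J} gives
\[
\sum_{|n|\leq N}E_{m,n}(X)^2\ll X^{3\ep}\left(N+T+\frac{NX^{2\beta}}{T^2}\right).
\]
We choose $T=\min\big(X^\beta,(NX^{2\beta})^\frac13\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We may assume that $\ep<\frac16-\eta$ and that $X$ is large. Take $N=X^\frac13$ and $T=X^{\frac13+\eta+2\ep}$. If $r_n=0$ and $E_{m,n}(X)>X^{\frac16-\eta}$, then Lemma~\ref{lem:perron} forces $J_n(T)\gg X^{\frac16-\eta-\ep}$. By \eqref{eq:J}, the number of such $n$ with $|n|\leq N$ is $O(X^{3\eta+4\ep})$.
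\end{proof}

\section{The multipliers attached to $f(q)$ and $p(n)$}\label{sec:two}

Let $\nu_\eta$ be the multiplier of the Dedekind eta function on $\SL_2(\Z)$. It has weight $\frac12$ and $\alpha_{\nu_\eta}=\frac{23}{24}$. Rademacher's formula
\[
\nu_\eta\left(\smat abcd\right)=e\left(-\tfrac18\right)e^{-\pi is(d,c)}e\left(\frac{a+d}{24c}\right),\qquad c>0,
\]
gives
\begin{equation}\label{eq:etakloos}
A_c(n)=e\left(-\tfrac18\right)S(1,1-n,c,\nu_\eta).
\end{equation}
Ahlgren and Dunn \cite[\S3]{AD} constructed a multiplier $\psi$ of weight $\frac12$ on $\Gamma_0(2)$, with $\alpha_\psi=\frac1{24}$, for which
\begin{equation}\label{eq:psikloos}
(-1)^{\lfloor \frac{c+1}{2} \rfloor} A_{2c} \left(n-\frac{c(1+(-1)^c)}{4} \right)=e\left(\tfrac18\right)\overline{S(0,n,2c,\psi)}.
\end{equation}
Lehmer \cite[Theorem~8]{lehmer} proved that $A_c(n)\ll c^{\frac12+\ep}$ uniformly in $n$. So \eqref{eq:beta} holds with $\beta=\frac12$ for $(\nu,m)=(\psi,0)$ and for $(\nu,m)=(\nu_\eta,1)$.

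We require one further known fact: for these two multipliers, $-\Delta_\frac12$ has no eigenvalue in the interval $(\frac3{16},\frac14)$. For $\nu_\eta$ see \cite[Corollary~5.3]{AA}. For $\psi$ see \cite[\S7]{AD}, where it is deduced from a lift to weight zero and the computed spectrum in level $72$.

\begin{proposition}\label{prop:nopole}
Let $\nu$ be $\psi$ or $\nu_\eta$, and suppose that $m_\nu n_\nu<0$. Then $Z_{m,n}(s)$ is holomorphic for $\sigma>\frac12$, so that $\sM_{m,n}=0$.
\end{proposition}

\begin{proof}
The series converges absolutely for $\sigma>1$, so a pole $s_0$ has $\lambda:=s_0(1-s_0)\in[0,\frac14)$. Let $\sV$ be the corresponding eigenspace of $-\Omega$. Among the numbers $\frac\ell2(1-\frac\ell2)$ with $\ell\equiv\frac12\pmod2$, the only one in $[0,\frac14)$ is $\frac3{16}$, which occurs for $\ell=\frac12$. This is also the lower bound for the spectrum of $-\Delta_\frac12$. If $\lambda\neq\frac3{16}$, then fact (c) of Section~\ref{sec:back} and the result just quoted show that $\sV=0$, and there is no pole.

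Suppose that $\lambda=\frac3{16}$. Write $\sV=\sV^+\oplus\sV^-$, where $\sV^+$ comprises the weights $\ell\geq\frac12$ and $\sV^-$ the weights $\ell\leq-\frac32$. By (c), the components of $\sV^+$ are obtained by raising from holomorphic forms of weight $\frac12$, and those of $\sV^-$ by lowering from conjugates of holomorphic forms of weight $\frac32$. These forms are square integrable. It follows that if $F\in\sV^\pm$, then $F_r=0$ whenever $\pm r_\nu<0$.

By Proposition~\ref{prop:continue}, the residues of $A(s)$ and $B(s)$ at $s_0$ lie in $\sV$, and they are orthogonal to that one of $\sV^\pm$ whose sign is opposite to the sign of $m_\nu$. So they lie in the other one. Since $m_\nu n_\nu<0$, their $n$th coefficients vanish. Thus the left side of \eqref{eq:key} is holomorphic at $s_0$, and by \eqref{eq:hhat} so is $Z_{m,n}(s)$.
\end{proof}

For $n\geq1$, the proposition applies to the sums in \eqref{eq:etakloos} and \eqref{eq:psikloos}.

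\section{Proof of Theorems~\ref{thm:fq} and~\ref{thm:pn}}

We treat the two series together. For $n\geq1$ let
\[
\big(\kappa,\,S_n(c)\big):=\big(\tfrac12,\,S(0,n,c,\psi)\big)\qquad\text{or}\qquad\big(\tfrac32,\,S(1,1-n,c,\nu_\eta)\big).
\]
In the first case $S_n(c)=0$ for odd $c$. Put
\[
w_n(c):=\frac{2\pi}{(24n-1)^\frac\kappa2}\,I_\kappa\left(\frac{\pi\sqrt{24n-1}}{6c}\right),\qquad
D_n(C):=\sup_{x\geq C}\Bigg|\sum_{c>x}\frac{S_n(c)}c\,w_n(c)\Bigg|.
\]
By \eqref{eq:etakloos}, \eqref{eq:psikloos} and the exact formulas of Bringmann--Ono and Rademacher, we have $R^*(n,M)=D_n(2M)$ in the first case and $Q^*(n,M)=D_n(M)$ in the second.

The power series of $I_\kappa$ shows that $w_n(c)$ is positive and decreasing in $c$, and that
\begin{equation}\label{eq:weight}
w_n(c)\asymp_\gamma c^{-\kappa}\qquad\text{for $n\leq2N$ and $c\geq\gamma\sqrt N$.}
\end{equation}

\subsection{The upper bounds}
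Let $K_n(X):=\sup_{x\leq X}\big|\sum_{c\leq x}S_n(c)/c\big|$. Theorem~\ref{thm:LS} and Proposition~\ref{prop:nopole} give
\[
\sum_{N<n\leq2N}K_n(X)^2\ll\left(N+(NX)^\frac13\right)X^\ep.
\]
Suppose that $C\geq\gamma\sqrt N$. By partial summation on dyadic intervals and \eqref{eq:weight}, we have
\[
D_n(C)\ll_\gamma\sum_{j\geq0}(2^jC)^{-\kappa}K_n(2^{j+1}C).
\]
Since $\kappa>\frac16$, Minkowski's inequality yields
\[
\sum_{N<n\leq2N}D_n(C)^2\ll_\gamma\left(N+(NC)^\frac13\right)C^{-2\kappa+\ep}.
\]
This gives all of the upper bounds in Theorems~\ref{thm:fq} and~\ref{thm:pn}.

\begin{proof}[Proof of Corollary~\ref{cor:fq}]
Apply \eqref{eq:fqupper} to each of the $O_\gamma(\log2N)$ values $M_j:=2^j\gamma\sqrt N$ which are at most $4N^2$. For these the right side is $O_\gamma(N^{1+\ep}/M_j)$. If the inequality of the corollary fails for some $M\in[M_j,2M_j]$, then $R^*(n,M_j)>N^\eta(2M_j)^{-\frac12}$. This happens for $O_\gamma(N^{1-2\eta+\ep})$ values of $n$.
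\end{proof}

\subsection{The lower bounds}
Let $C:=2\gamma\sqrt N$. Since $D_n$ is decreasing, it suffices to prove that
\begin{equation}\label{eq:lowergoal}
\sum_{N<n\leq2N}D_n(C)^2\gg_\gamma N^{1-\kappa}.
\end{equation}
Let $I:=(C,(1+\mu)C]$, where $\mu\in(0,1)$ will be chosen in terms of $\gamma$. Every partial sum of $S_n(c)w_n(c)/c$ over $I$ is at most $2D_n(C)$ in absolute value, and $c/w_n(c)$ is increasing. So partial summation and \eqref{eq:weight} give
\begin{equation}\label{eq:reverse}
\sum_{c\in I}S_n(c)\ll_\gamma C^{1+\kappa}D_n(C).
\end{equation}

Let $\mathcal F$ be the set of reduced fractions $d/c\in[0,1)$ with $c\in I$, where $c$ is even in the first case. For large $N$ we have $|\mathcal F|\gg\mu C^2$, with an absolute implied constant. By \eqref{eq:kloos},
\[
\sum_{c\in I}S_n(c)=\sum_{\vartheta\in\mathcal F}\xi_\vartheta\,e(\pm n\vartheta),
\]
where the sign is fixed and the $\xi_\vartheta$ have modulus one and do not depend on $n$. Fix a nonzero smooth function $W:\R\to[0,1]$ supported in $[1,2]$. Poisson summation gives
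\[
\sum_nW(n/N)\,e(n\vartheta)\ll N(1+N\|\vartheta\|)^{-2},
\]
where $\|\vartheta\|$ is the distance to the nearest integer.

We now expand the square in
\[
\Sigma:=\sum_nW\left(\frac nN\right)\Bigg|\sum_{c\in I}S_n(c)\Bigg|^2.
\]
The diagonal terms contribute $\gg\mu NC^2$. For the others, fix $c,c'\in I$ and let $g:=(c,c')$. The map $(d,d')\mapsto d/c-d'/c'$ is a $g$-to-one homomorphism from $\Z/c\Z\times\Z/c'\Z$ onto the multiples of $g/(cc')$ modulo one. So the off-diagonal terms with these denominators contribute
\[
\ll Ng\sum_{j\geq1}\left(1+\frac{Ngj}{cc'}\right)^{-2}\leq cc'.
\]
Their total is $O(\mu^2C^4)=O(\mu^2\gamma^2NC^2)$. If $\mu$ is small enough in terms of $\gamma$, it follows that $\Sigma\gg_\gamma N^2$. With \eqref{eq:reverse} this proves \eqref{eq:lowergoal}, and the proofs of Theorems~\ref{thm:fq} and~\ref{thm:pn} are complete.

\begin{thebibliography}{99}

\bibitem{AA}
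S.~Ahlgren and N.~Andersen, \emph{Kloosterman sums and Maass cusp forms of half integral weight for the modular group}, Int. Math. Res. Not. (2018), no.~2, 492--570.

\bibitem{AD}
S.~Ahlgren and A.~Dunn, \emph{Maass forms and the mock theta function $f(q)$}, Math. Ann. \textbf{374} (2019), 1681--1718; arXiv:1806.01187.

\bibitem{AW}
N.~Andersen and H.~Wu, \emph{Hybrid subconvexity and the partition function}, J. Number Theory \textbf{242} (2023), 154--180.

\bibitem{andrews}
G.~E. Andrews, \emph{On the theorems of Watson and Dragonette for Ramanujan's mock theta functions}, Amer. J. Math. \textbf{88} (1966), 454--490.

\bibitem{BO}
K.~Bringmann and K.~Ono, \emph{The $f(q)$ mock theta function conjecture and partition ranks}, Invent. Math. \textbf{165} (2006), 243--266.

\bibitem{bruggeman}
R.~W. Bruggeman, \emph{Families of automorphic forms}, Monographs in Mathematics, vol.~88, Birkh\"auser, Basel, 1994.

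\bibitem{CPS}
J.~W. Cogdell and I.~Piatetski-Shapiro, \emph{The arithmetic and spectral analysis of Poincar\'e series}, Academic Press, Boston, 1990.

\bibitem{DI}
J.-M. Deshouillers and H.~Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem{FM}
A.~Folsom and R.~Masri, \emph{Equidistribution of Heegner points and the partition function}, Math. Ann. \textbf{348} (2010), 289--317.

\bibitem{GS}
D.~Goldfeld and P.~Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. \textbf{71} (1983), 243--250.

\bibitem{good}
A.~Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Mathematics, vol.~1040, Springer, Berlin, 1983.

\bibitem{iwaniec}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, second ed., Graduate Studies in Mathematics, vol.~53, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{IK}
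H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Colloquium Publications, vol.~53, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{jutila}
M.~Jutila, \emph{On spectral large sieve inequalities}, Funct. Approx. Comment. Math. \textbf{28} (2000), 7--18.

\bibitem{kuz}
N.~V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. \textbf{111(153)} (1980), 334--383.

\bibitem{lehmer}
D.~H. Lehmer, \emph{On the series for the partition function}, Trans. Amer. Math. Soc. \textbf{43} (1938), 271--295.

\bibitem{linnik}
Yu.~V. Linnik, \emph{Additive problems and eigenvalues of the modular operators}, Proc. Internat. Congr. Mathematicians (Stockholm, 1962), Inst. Mittag-Leffler, Djursholm, 1963, pp.~270--284.

\bibitem{rademacher}
H.~Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. (2) \textbf{43} (1937), 241--254.

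\bibitem{roelcke}
W.~Roelcke, \emph{Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I, II}, Math. Ann. \textbf{167} (1966), 292--337; \textbf{168} (1967), 261--324.

\bibitem{ST}
P.~Sarnak and J.~Tsimerman, \emph{On Linnik and Selberg's conjecture about sums of Kloosterman sums}, Algebra, arithmetic, and geometry, Vol.~II, Progr. Math., vol.~270, Birkh\"auser, Boston, 2009, pp.~619--635.

\bibitem{selberg}
A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math., vol.~8, Amer. Math. Soc., Providence, RI, 1965, pp.~1--15.

\bibitem{sun1}
Q.~Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight with applications}, arXiv:2305.19651.

\bibitem{sun2}
Q.~Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight, same-sign case}, arXiv:2309.05233.

\bibitem{logs}
\emph{An improvement of the logarithmic factor in Kuznetsov's bound for sums of Kloosterman sums}, preprint, arXiv:2612.43243.

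\end{thebibliography}

\end{document}
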